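# A short proof of Duan's theorem on three closed geodesics on pinched Finsler spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan proved that a pinched Finsler $n$-sphere, $n\ge3$, with finitely many prime closed geodesics has at least three, of which two are elliptic, and that all three can be taken non-hyperbolic when $n\ge 6$. We give a short proof that treats all dimensions together and yields non-hyperbolicity for $n\ge4$. The only index iteration theory it uses is Bott's. The second elliptic geodesic comes from a change of sign, and the third geodesic from a single count.

## 1. Introduction

Let $F$ be a Finsler metric on $S^n$, with flag curvature $K$ and reversibility $\lambda=\max\{F(-v):F(v)=1\}$. Prime closed geodesics are counted up to translation of the parameter. A closed geodesic $c$ is *elliptic* if all eigenvalues of its linearized Poincaré map $P_c$ lie on the unit circle, and *hyperbolic* if none does.

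**Theorem.** *Let $n\ge3$ and $\left(\frac{\lambda}{1+\lambda}\right)^2<K\le1$. Suppose that $(S^n,F)$ has only finitely many prime closed geodesics. Then it has three distinct ones $c_1,c_2,c_3$, where $c_1$ and $c_2$ are elliptic with irrational mean index. If $n\ge4$, then $c_3$ can be chosen non-hyperbolic.*

### Known results

With $n\ge6$ in the last sentence, this is the main theorem of Duan [D1], together with the irrationality from [D2]. The proof in [D1] takes the two elliptic geodesics from [D2], which in turn builds on Wang [W1] and on a theorem of Hingston [H]. It then treats $n=3$, $n=4$, $n=5$ and $n\ge6$ separately. It uses Long's symplectic normal forms, splitting numbers, the precise iteration formulae, and a symmetric refinement of the common index jump theorem of Long and Zhu [LZ].

Wang had found three closed geodesics for $n=3$ in [W1]. Under the same hypotheses he later found $\lfloor (n+1)/2\rfloor$ closed geodesics and $\lfloor n/2\rfloor$ non-hyperbolic ones [W2]. Dong and Duan [DD] recently raised the first bound by one for even $n\ge4$, and the second by one for $n=4$ and for odd $n\ge5$. In particular they obtained three non-hyperbolic closed geodesics for $n=4,5$. They use the index theory above together with the Fadell–Rabinowitz index and a resonance relation between lengths and mean indices.

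### What is new

The statement is therefore known, and the contribution is the proof. We do not recover the bounds of [W2, DD] that grow with $n$.

* **The third geodesic comes from one count.** In a suitable set of degrees the loop space has homology of rank at least four, and the two elliptic geodesics supply at most three. This replaces the case analysis of [D1] and also gives non-hyperbolicity for $n=4,5$.
* **The two elliptic geodesics are distinguished by the sign of one real number.** This replaces the normal form computations of [D2].
* **Fewer tools are needed.** We use no normal forms, splitting numbers, precise iteration formulae, common index jump theorem or Fadell–Rabinowitz index. The one index identity we need follows from Bott's formula in a few lines.

Several ideas are borrowed. Simultaneous approximation of mean indices and rotation numbers, including the use of opposite errors, goes back to [LZ]; see also [GG, D2]. The Euler characteristic argument in Step 2 is Wang's [W1]. Lemmas 1 and 2 are known, and we prove both in Section 4. No result of [D1, D2, DD, W2] is used.

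## 2. Standard facts

Put $d=n-1$. Let $\Lambda$ be the space of $H^1$ loops $\mathbb R/\mathbb Z\to S^n$, with energy $E(\gamma)=\int_0^1F(\dot\gamma)^2\,dt$. For a closed geodesic $c$, write $i(c)$ for its index, $\nu(c)=\dim\ker(P_c-1)$ for its nullity, and $\hat i(c)=\lim i(c^m)/m$ for its mean index. Let $e(c)\le 2d$ be the total algebraic multiplicity of the eigenvalues of $P_c$ on the unit circle.

**(A) Comparison** ([R3, Theorem 3 and Lemma 3], [R4, Lemma 2]). Under the pinching condition, every closed geodesic satisfies
$$i(c)\ge d,\qquad \hat i(c)>d .$$
This is our only use of curvature.

**(B) Bott's formula** ([B]; see [R2] for Finsler metrics). Let $I(t)$ be the index of the index form of $c$ on complex normal fields with $\xi(s+1)=e^{2\pi \mathrm it}\xi(s)$. The nullity of this form is $\dim\ker(P_c-e^{2\pi \mathrm it})$. Put
$$\Theta(c)=\{t\in(0,1): e^{2\pi \mathrm it}\text{ is an eigenvalue of }P_c\}.$$
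Then $I(1-t)=I(t)$, the function $I$ is locally constant on $(0,1)\setminus\Theta(c)$, and
$$i(c^m)=\sum_{a=0}^{m-1}I(a/m),\qquad \hat i(c)=\int_0^1I(t)\,dt .$$
A well-known consequence is
$$m\hat i(c)-\tfrac12e(c)\ \le\ i(c^m)\ \le\ i(c^m)+\nu(c^m)\ \le\ m\hat i(c)+\tfrac12e(c).\tag{1}$$

We recall why. It suffices to take $m=1$. Fix $t\in(0,\frac12)\setminus\Theta(c)$ and add $\pm\sigma\int|\xi|^2$ to the index form, with $\sigma>0$ small. The new form is nondegenerate at the parameters $0$ and $t$. Its index is $i(c)$ or $i(c)+\nu(c)$ at $0$, according to the sign, and is $I(t)$ at $t$. Its monodromy is a real matrix close to $P_c$, so it has at most $e(c)/2$ eigenvalues on the open upper unit semicircle. Between $0$ and $t$ the index changes by at most the total nullity encountered, hence by at most $e(c)/2$. Averaging over $t$ gives (1).

**(C) Local homology** ([GM]; for Finsler metrics [R2] and [BL, §3]). Suppose that the critical orbit $S^1\cdot c$ is isolated. Put $\Lambda(c)=\{E<E(c)\}$ and
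$$C_*(c)=H_*(\Lambda(c)\cup\{c\},\Lambda(c);\mathbb Q).$$
The local homology $\overline C_*(c)$ of $c$ in $\Lambda/S^1$ is the subspace of $C_*(c)$ fixed by the isotropy group of $c$.

Divide $c$ into $r$ equal arcs, each shorter than the injectivity radius. The geodesic $r$-gons near $S^1\cdot c$ form a finite-dimensional manifold on which $E$ is smooth, with unchanged index and nullity. Replacing a nearby loop by its inscribed $r$-gon does not increase $E$.

A *slice* is any hypersurface of $r$-gons through $c$ that is transverse to the orbit. On a slice, $c$ is an isolated critical point, and there are coordinates in which
$$E=E(c)+|w_+|^2-|w_-|^2+f(w_0),\qquad w_-\in\mathbb R^{i(c)},\quad w_0\in\mathbb R^{\nu(c)} .$$
The set $\{w_+=w_-=0\}$ is a *characteristic manifold*. For any slice, $C_*(c)$ is the local homology of $f$ at $0$, shifted up by $i(c)$. Consequently:

* $C_j(c)=0$ unless $i(c)\le j\le i(c)+\nu(c)$.
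* $C_{i(c)+\nu(c)}(c)\neq0$ if and only if $f$ has a strict local maximum at $0$. In that case $C_*(c)$ has total dimension one.

If $C_{i(c)+\nu(c)}(c)\neq0$, we call $c$ a **peak**. This includes the case $\nu(c)=0$.

**(D) Global Morse theory** ([R1, Theorem 2.4], [R2, Satz 7.9]; see also [W1, §5]). Suppose that $c_1,\dots,c_q$ are all the prime closed geodesics and that their mean indices $\alpha_k=\hat i(c_k)$ are positive. Put $p=\operatorname{lcm}(2,d)$. The rational Betti numbers of $\Lambda/S^1$ relative to the constant loops are given by
$$\sum_j b_jz^j=\frac{z^d}{1-z^2}+\frac{z^{d+p}}{1-z^p}.\tag{2}$$
The numbers $M_j=\sum_{k,m}\dim\overline C_j(c_k^m)$ satisfy the Morse inequalities
$$M_j\ge b_j,\qquad \sum_{j\le l}(-1)^{l-j}M_j\ge\sum_{j\le l}(-1)^{l-j}b_j .$$
The signed Euler characteristic $\sum_j(-1)^{j-d}\dim\overline C_j(c_k^m)$ is periodic in $m$. Its mean value $\chi_k$ satisfies Rademacher's identity
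$$\sum_k\frac{\chi_k}{\alpha_k}=\beta:=\frac12+\frac1p.\tag{3}$$

## 3. Proof of the theorem

From now on, $c_1,\dots,c_q$ are all the prime closed geodesics, so every critical orbit of positive energy is isolated. We use two properties of peaks, proved in Section 4.

**Lemma 1** (cf. [GM] and [W1, Proposition 2.7]). *Let $c$ be prime, and let $\mu$ be divisible by the order of every root of unity in the spectrum of $P_c$. If $c^\mu$ is a peak, then every iterate of $c$ is a peak.*

**Lemma 2** (Hingston [H]). *If there are only finitely many prime closed geodesics, then every peak $c$ satisfies $i(c)+\nu(c)<\hat i(c)+d$.*

Fix a common multiple $Q$ of $4d$, of the periods in (D), and of the orders of all roots of unity in the spectra of the $P_{c_k}$. An **$\varepsilon$-return** is a tuple $(T,m_1,\dots,m_q)$ of positive multiples of $Q$ such that, for every $k$,
$$|m_k\alpha_k-T|<\varepsilon,\qquad \operatorname{dist}(m_kt,\mathbb Z)<\varepsilon\quad\text{for all }t\in\Theta(c_k).\tag{4}$$

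For every $\varepsilon>0$ there are $\varepsilon$-returns with all entries arbitrarily large. Indeed, Dirichlet's approximation theorem gives arbitrarily large integers $s$ such that all the numbers $s/\alpha_k$ and $st/\alpha_k$, $t\in\Theta(c_k)$, are as close to integers as we wish. Take $T=Qs$, and let $m_k$ be $Q$ times the integer nearest to $s/\alpha_k$.

By (A) we may fix $\varepsilon$ with $0<\varepsilon<\min_k(\alpha_k-d)$. We take it small enough for the estimates below, whose implied constants depend only on the metric. "Return" now means $\varepsilon$-return.

### Step 1. The degrees of the iterates

*For every return, $\overline C_j(c_k^m)\ne0$ implies*
$$\begin{cases} j<T-d&\text{if } m\le m_k-2,\\ j<T&\text{if } m=m_k-1,\\ j\le T+d&\text{if } m=m_k,\\ j\ge T+d&\text{if } m\ge m_k+1.\end{cases}\tag{5}$$

By (C) and (1) we have $|j-m\alpha_k|\le d$. Since $|m_k\alpha_k-T|<\varepsilon$ and $\alpha_k>d+\varepsilon$, this proves (5) except when $m=m_k+1$.

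For that case, let $0=t_0<\dots<t_s=1$ be the points of $\Theta(c_k)\cup\{0,1\}$. Let $I_l$ be the value of Bott's function on $(t_{l-1},t_l)$, and let $u_l$ be the integer nearest to $m_kt_l$. For $0<l<s$,
$$(m_k+1)t_l-u_l=t_l+O(\varepsilon)\in(0,1).$$
So exactly $u_l$ of the points $a/(m_k+1)$, $1\le a\le m_k$, lie below $t_l$, and none equals $t_l$. This also holds for $l=0$ and $l=s$. Bott's formula gives
$$i(c_k^{m_k+1})=i(c_k)+\sum_{l=1}^s I_l\,(u_l-u_{l-1}).$$
The sum is an integer of the form $m_k\alpha_k+O(\varepsilon)=T+O(\varepsilon)$, so it equals $T$. As $i(c_k)\ge d$, this proves (5).

### Step 2. An elliptic geodesic

*For every return there is a $k$ with $\overline C_{T+d}(c_k^{m_k})\ne0$.*

Suppose not. By (5), the iterates $c_k^m$ with $m\le m_k$ have all their homology $\overline C_*$ in degrees below $T+d$, and the other iterates have none there. By periodicity and (3),
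$$\sum_{j<T+d}(-1)^{j-d}M_j=\sum_km_k\chi_k=\beta T+O(\varepsilon).$$
But $T$ is even, so the Morse inequality with $l=T+d-1$, together with (2), gives
$$\sum_{j<T+d}(-1)^{j-d}M_j\le\sum_{j<T+d}b_j=\frac T2+\frac Tp-1=\beta T-1 .$$
This is a contradiction.

Call such a $c_k$ a **leader** of the return. For a leader, (C) and (1) give
$$T+d\ \le\ i(c_k^{m_k})+\nu(c_k^{m_k})\ \le\ m_k\alpha_k+\tfrac12e(c_k)\ <\ T+\varepsilon+\tfrac12e(c_k).$$
Hence $e(c_k)=2d$ and $i(c_k^{m_k})+\nu(c_k^{m_k})=T+d$. So $c_k$ is elliptic and $c_k^{m_k}$ is a peak. Lemma 1 now gives
$$\dim\overline C_*(c_k^m)\le1\quad\text{for all }m\ge1,\tag{6}$$
and Lemma 2 gives
$$m_k\alpha_k-T>0.\tag{7}$$
In particular $\alpha_k$ is irrational: for rational $\alpha_k$ and small $\varepsilon$, (4) forces $m_k\alpha_k=T$.

### Step 3. A second elliptic geodesic

Fix a return $R=(T,m_1,\dots,m_q)$, and number the geodesics so that $c_1$ is a leader of $R$. Take an $\varepsilon'$-return $R'=(T',m_1',\dots,m_q')$ whose entries exceed those of $R$.

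The inequalities (4) are strict. So for $\varepsilon'$ small enough, the difference $R'-R$ is again a return, and by (7)
$$(m_1'-m_1)\alpha_1-(T'-T)<\varepsilon'-(m_1\alpha_1-T)<0 .$$
By (7) again, $c_1$ is not a leader of $R'-R$. That return therefore has a leader $c_2\ne c_1$. Both $c_1$ and $c_2$ are elliptic, have irrational mean index, and satisfy (6).

### Step 4. The third geodesic

Keep the return $R$, and consider the set of degrees
$$J=\{T-d,\ T-d+2,\ T+d-2\}.$$
By (2), $b_{T-d}=2$. If $d\ge3$, the other two degrees are distinct and each has $b_j\ge1$. If $d=2$, both equal $T$, and $b_T=2$. Thus
$$\sum_{j\in J}M_j\ \ge\ \sum_{j\in J}b_j\ \ge\ 4 .$$

By (5), only the iterates $c_k^{m_k-1}$ and $c_k^{m_k}$ can contribute to this sum. The homology of $c_1^{m_1}$ lies entirely in degree $T+d\notin J$. So $c_1$ and $c_2$ can contribute only through
$$c_1^{m_1-1},\qquad c_2^{m_2-1},\qquad c_2^{m_2}.$$
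By (6), these contribute at most $3$ in total. Hence there is a third prime closed geodesic $c_3$, with $\overline C_j(c_3^m)\neq0$ for some $j\in J$ and $m\in\{m_3-1,m_3\}$.

Suppose that $c_3$ is hyperbolic. Then (C) and (1) give $j=m\alpha_3$. Since $(m_3-1)\alpha_3<T-d$, we must have $m=m_3$, and so $j=T$. But $T\notin J$ when $d\ge3$. Thus $c_3$ is non-hyperbolic when $n\ge4$. ∎

## 4. Proofs of the two lemmas

### Proof of Lemma 1

Choose charts centred at the $r$ vertices of $c$. The $mr$-gons near $c^m$ then form a neighbourhood of $0$ in $(\mathbb R^{nr})^m$, and $E$ is invariant under cyclic permutation of the $m$ factors. As slice $D_m$, take the orthogonal complement of the orbit direction. As characteristic manifold $N_m$, take the one constructed in the splitting lemma: the set of points near $0$ where the gradient of $E|_{D_m}$ lies in the null space of its Hessian at $0$.

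The map $\gamma\mapsto\gamma^l$ identifies $D_m$ with the fixed space of $\mathbb Z_l$ in $D_{ml}$. It multiplies the energy and the inner product by positive constants. Along a fixed space, the gradient of an invariant function is tangent to that space. Hence the map preserves gradients up to a constant factor, sends null vectors to null vectors, and embeds $N_m$ in $N_{ml}$.

Thus $N_\mu$ and $N_m$ both embed in $N_{m\mu}$. The first embedding is open, because $\nu(c^{m\mu})=\nu(c^\mu)$ by the choice of $\mu$. So a strict local maximum on $N_\mu$ gives one on $N_{m\mu}$, and by restriction one on $N_m$. ∎

### Proof of Lemma 2

The idea is to let many short laps pay for a bounded cost of moving the base point. It comes from [BK, H]; see also [AM].

If the lemma fails for a peak $c$, then (1) gives $i(c)+\nu(c)=h+d$, where $h=\hat i(c)$ is an integer. Curvature plays no role here, so we rescale $F$ to give $c$ length $1$. Then $E(c^m)=m^2$.

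**A family of short loops.** Let $\Sigma\subset S^n$ be a small hypersurface through $c(0)$, transverse to $c$. Identify it with a neighbourhood of $0$ in $\mathbb R^d$. The $r$-gons with $\gamma(0)\in\Sigma$ form a slice. In this slice, a small disc $\Delta=\{w_+=0\}$ has dimension $h+d$. Since $c$ is a peak, $E<1$ on $\Delta\setminus\{c\}$.

Let $Z=\{\xi\in T_c\Delta:\xi(0)=0\}$. Placing independently chosen fields from $Z$ on the $m$ laps of $c^m$ gives a space of dimension $m\dim Z$ on which the Hessian is nonpositive. By (1),
$$m\dim Z\le i(c^m)+\nu(c^m)+1\le mh+d+1\quad\text{for all }m.$$
Thus $\dim Z\le h$, and the evaluation map $\Delta\to\Sigma$, $\gamma\mapsto\gamma(0)$, is a submersion at $c$.

After rescaling coordinates, we can therefore parametrize a small neighbourhood of $c$ in $\Delta$ as $\gamma_{x,v}$, with $x\in\mathbb R^d$, $v\in\mathbb R^h$ and $|x|,|v|\le1$, so that
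$$\gamma_{0,0}=c,\qquad\gamma_{x,v}(0)=x,\qquad E(\gamma_{x,v})<1\ \text{ for }(x,v)\ne(0,0).$$
Let $\gamma_{x,v}^y$ be the polygonal path obtained from $\gamma_{x,v}$ by moving its final vertex from $x$ to $y\in\Sigma$, $|y|\le1$. By smoothness, there is a constant $\kappa$ with
$$E(\gamma^y_{x,v})\le E(\gamma_{x,v})+\kappa|x-y|.$$

For $m=2l$, make $l$ laps based at $x$ and then $l$ laps based at $y$, each in time $1/m$:
$$\Gamma(x,y,v_1,\dots,v_m)=\gamma_{x,v_1}\cdots\gamma_{x,v_{l-1}}\,\gamma^y_{x,v_l}\;\gamma_{y,v_{l+1}}\cdots\gamma_{y,v_{m-1}}\,\gamma^x_{y,v_m}.$$
This loop satisfies
$$\frac1mE(\Gamma)\le\sum_{j\le l}E(\gamma_{x,v_j})+\sum_{j>l}E(\gamma_{y,v_j})+2\kappa|x-y|.\tag{8}$$

**Choice of constants.** Choose $\delta>0$ so small that:

1. $E(\gamma_{x,v})<1-\delta$ whenever $|v|=1$;
2. for infinitely many even $m$, no closed geodesic has length in $(m,m+\delta]$.

The second condition uses finiteness. Let $L_1,\dots,L_q$ be the prime lengths. If $L_k$ is rational, its multiples miss all these intervals once $\delta$ is small. If $L_k$ is irrational, then by equidistribution its multiples meet the interval for a proportion at most $\delta/L_k$ of the even integers $m$. So it suffices to require in addition that $\sum_k\delta/L_k<1$.

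Next choose $\rho\in(0,1]$ with $4\kappa\rho\le\delta$. Finally choose $m=2l$ as in condition 2, so large that $E(\gamma_{x,v})<1-\delta/l$ whenever $|x|=\rho$. On the topological ball
$$B=\{|x|\le\rho,\ |y|\le\rho,\ |v_1|\le1,\dots,|v_m|\le1\},$$
inequality (8) gives
$$E\circ\Gamma\le m(m+\delta)\ \text{ on }B,\qquad E\circ\Gamma<m^2\ \text{ on }\partial B.\tag{9}$$

The diagonal $B_0=B\cap\{x=y\}$ is a ball of dimension $s=mh+d$. On it, $E\circ\Gamma<m^2$ except at the centre, which is mapped to $c^m$. So $\Gamma|_{B_0}$ defines a class
$$\zeta\in G:=H_s\big(\Lambda(c^m)\cup S^1\cdot c^m,\ \Lambda(c^m);\ \mathbb Z_2\big).$$

**The class $\zeta$ is zero.** We have $\partial B_0\subset\partial B$, and $H_s(B,\partial B;\mathbb Z_2)=0$ because $s<\dim B$. By (9), $\zeta$ therefore maps to zero in
$$H_s\big(\{E\le m(m+\delta)\},\ \{E<m^2\};\ \mathbb Z_2\big).$$
By the choice of $m$, there is no critical value in $(m^2,m(m+\delta)]$. The usual deformation argument (see the proof of [BL, Proposition 3.13]) identifies this group with the direct sum of the local homologies of the critical orbits at level $m^2$. So $G$ injects into it, and $\zeta=0$.

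**The class $\zeta$ is nonzero.** Let $X$ be a small tubular neighbourhood of $S^1\cdot c^m$ in the manifold of $mr$-gons. Let $W\subset X$ be the disc bundle over the orbit formed by the positive eigenspaces of the Hessian. Then $E\ge m^2$ on $W$. By excision and passage to inscribed polygons, $G$ maps to $H_s(X,X\setminus W;\mathbb Z_2)$. By (1),
$$\operatorname{codim}W=i(c^m)+\nu(c^m)\le s .$$

The map $\Gamma|_{B_0}$ meets $W$ only at the centre, and it is an immersion there. The Hessian is nonpositive on its $s$-dimensional tangent space. That space does not contain the orbit direction, since all base points lie in $\Sigma$. It therefore meets $T_{c^m}W$ only in $0$.

Hence $\operatorname{codim}W=s$, and the single intersection is transverse. The mod 2 intersection number of $\zeta$ with $W$ is $1$, so $\zeta\neq0$. This contradiction proves the lemma. ∎
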